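\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}

\begin{document}

\title[Lines, conics and semisimple hyperplane sections]{Lines, conics and semisimple quantum cohomology of hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

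\begin{abstract}
Galkin, Leung, Li and Xiong determined when a smooth hyperplane section of a complex Grassmannian is Hodge--Tate, and when its small quantum cohomology is semisimple. We remove homogeneity from both results. Let $Y$ be a smooth hyperplane section of a projective manifold $X$ of dimension $n\geq 4$, with $-K_X-Y$ nef. We prove that the small quantum cohomology of $Y$ is generically semisimple if and only if that of $X$ is and an explicit condition on lines and conics holds. An example shows that nefness is needed. For $X$ of Picard number one and index $r$, embedded by the ample generator, the condition says that $X$ is a quadric, or that $n<2r$ and the hyperplane class is invertible. If such an $X$ has semisimple small quantum cohomology, then $Y$ is Hodge--Tate if and only if $n<2r$, if and only if its big quantum cohomology is generically semisimple. We give applications to complete intersections and to homogeneous varieties of any Picard number.
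\end{abstract}

\maketitle

\section*{Highlights}
\begin{itemize}
\item The inequality $\dim X<2r_X$, which selects the A-D-E diagrams among Grassmannians, detects Hodge--Tate hyperplane sections for every Fano manifold with semisimple small quantum cohomology whose Picard group is generated by the hyperplane class.
\item Semisimplicity passes from a hyperplane section $Y$ up to $X$ when $-K_X-Y$ is nef. Whether it passes down is decided by the lines through one point and the conics through two points.
\item For the big quantum cohomology of an odd-dimensional hyperplane section, the analogous criterion holds for every projective manifold $X$.
\end{itemize}

\section{Introduction}

Write $QH^*(X)$ and $BQH^*(X)$ for the even parts of the small and big quantum cohomology of a complex projective manifold $X$. Generic semisimplicity of the first ring implies that of the second. The latter is the property that Dubrovin's conjecture relates to full exceptional collections, and it restricts the Hodge numbers as follows.

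\begin{prop}[\cite{BaMa,HMT}]\label{prop:HMT}
If $BQH^*(X)$ is generically semisimple, then $X$ is Hodge--Tate, that is, $h^{p,q}(X)=0$ for $p\neq q$.
\end{prop}

We ask when a smooth hyperplane section $Y$ of $X$ has these properties. For $X=Gr(k,m)$ with $m\geq 2k$, the answer was found by Galkin, Leung, Li and Xiong \cite[Theorem 1.3]{GLLX}. The section is Hodge--Tate exactly when $k(m-k)<2m$. Its small quantum cohomology is semisimple exactly when $k=1$, or $k=2$ and $m$ is $4$ or odd, or $k=3$ and $m\in\{7,8\}$. The same authors completed the work of Benedetti and Perrin \cite{BePe} on (co)adjoint varieties. They treated the remaining generalized Grassmannians assuming \cite[Conjecture 1.7]{GLLX}, of which they announce a proof. Earlier, Perrin \cite{Per} had given a sufficient condition for semisimplicity involving the invertibility of the hyperplane class, and applied it to certain linear sections of large index. Recently Benedetti, Billi and Perrin \cite{BBP} studied $BQH^*(Y)$ in the (co)adjoint case. These classifications rest on computations in each family of homogeneous varieties.

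Our first theorem extends both parts of \cite[Theorem 1.3]{GLLX} to Fano manifolds that need not be homogeneous. Invertibility and semisimplicity in it refer to the specialization $q=1$.

\begin{thm}\label{main:prime}
Let $X$ be a Fano manifold of dimension $n\geq4$ and index $r$, whose Picard group is generated by a very ample class $h$. Let $Y$ be a smooth hyperplane section.
\begin{enumerate}[label=\rm(\arabic*)]
\item Assume that $QH^*(X)$ is semisimple. Then
\[
Y\text{ is Hodge--Tate}\iff n<2r\iff BQH^*(Y)\text{ is generically semisimple}.
\]
\item $QH^*(Y)$ is semisimple if and only if either $X$ is a quadric, or the following three conditions hold: $n<2r$, the ring $QH^*(X)$ is semisimple, and $h$ is invertible in it.
\end{enumerate}
\end{thm}

The ring $QH^*(Gr(k,m))$ is semisimple, and the eigenvalues of $h$ are, up to a common factor, the sums of $k$ distinct $m$-th roots of unity \cite{SiTi}. For $k\in\{2,3\}$, some such sum vanishes exactly when $k$ divides $m$. Thus Theorem \ref{main:prime} gives back the two lists above. Part (1) also applies, for instance, to the non-homogeneous horospherical $G_2$-variety, which has $n=7$, $r=4$ and semisimple quantum cohomology \cite{GPPS}.

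Theorem \ref{main:prime} comes from a criterion valid in any Picard number. Let $L$ be an ample and globally generated line bundle on $X$, and put $h=c_1(L)$. We call an effective curve class a \emph{line class} or a \emph{conic class} if its $h$-degree is $1$ or $2$. For a line class $\ell$, define $\Lambda_\ell\in H^*(X)$ by the genus-zero Gromov--Witten invariants
\[
\int_X\Lambda_\ell\cup a=\langle \pt,a\rangle_\ell .
\]
This is the class, with multiplicity, of the cone of lines of class $\ell$ through a general point. Consider the following conditions.
\begin{enumerate}[label=\rm(\alph*)]
\item For some line class $\ell$, we have $\Lambda_\ell\notin h\cup H^*(X)$.
\item For every line class we can write $\Lambda_\ell=h\cup\sigma_\ell$, and for some conic class $\beta$,
\[
\sum_{(\ell,\ell'):\ \ell+\ell'=\beta}\int_X h\cup\sigma_\ell\cup\sigma_{\ell'}\ \neq\ 2\langle \pt,\pt\rangle_\beta .
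\]
\item $(X,L)$ is a quadric $(\cQ^n,\cO(1))$.
\end{enumerate}
The integrals in (b) do not depend on the choice of the $\sigma_\ell$.

\begin{thm}\label{main:small}
Let $X$ be a projective manifold of dimension $n\geq4$, let $L$ be ample and globally generated, and let $Y\in|L|$ be smooth. Assume that $-K_X-Y$ is nef. Then $QH^*(Y)$ is generically semisimple if and only if $QH^*(X)$ is generically semisimple and one of {\rm(a), (b), (c)} holds.
\end{thm}

Let (a)$_t$ and (b)$_t$ be the conditions obtained by replacing each invariant $\langle\cdots\rangle_\beta$ with the power series
\[
\dl\cdots\dr_\beta=\sum_{m\geq0}\frac1{m!}\langle\cdots,\underbrace{t,\dots,t}_{m}\rangle_\beta,\qquad t\in H^{\rm ev}(X).
\]
A class on $Y$ is \emph{ambient} if it is restricted from $X$. The next theorem has no hypothesis on the canonical class.

\begin{thm}\label{main:big}
Let $X$ be a projective manifold of dimension $n\geq4$, let $L$ be ample and globally generated, and let $Y\in|L|$ be smooth. The following are equivalent.
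\begin{enumerate}[label=\rm(\roman*)]
\item $BQH^*(Y)$ is semisimple at the generic ambient parameter.
\item $BQH^*(X)$ is generically semisimple and one of {\rm(a)$_t$, (b)$_t$, (c)} holds.
\end{enumerate}
If $\dim Y$ is odd, they are also equivalent to the generic semisimplicity of $BQH^*(Y)$.
\end{thm}

For $L$ very ample, (i) forces the monodromy group of $Y$ to be a Weyl group of type $A$; see \textbf{Corollary \ref{cor:typeA}}. Iterating the criterion gives our first application.

\begin{cor}\label{main:ci}
Let $X$ be as in Theorem \ref{main:prime}. Let $Z\subset X$ be a smooth complete intersection of $c\geq1$ ample divisors, with $\dim Z\geq3$ and $Z$ not a quadric. Then $QH^*(Z)$ is semisimple if and only if $Z$ is a linear section, $c\leq 2r-n$, and $QH^*(X)$ is semisimple with $h$ invertible. A linear section with $c>2r-n$ is not Hodge--Tate.
\end{cor}

The boundary case $c=2r-n$ lies outside the range of \cite[Theorem 3]{Per}. It includes the sections of codimension $4$ in $Gr(2,2m+1)$ for $m\geq 3$, of codimension $2$ in $Gr(3,7)$ and $C_3/P_3$, and of codimension $6$ in $D_5/P_5$.

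The second application concerns homogeneous varieties. Let $\mathcal F$ be the list
\begin{gather*}
\PP^a\ (a\geq1),\quad Gr(2,2m+1)\ (m\geq2),\quad Gr(3,7),\quad Gr(3,8),\\
C_3/P_3,\quad D_5/P_5,\quad B_m/P_2\ (m\geq3),\quad F_4/P_1,\quad G_2/P_2 .
\end{gather*}

\begin{thm}\label{main:hom}
Let $X$ be a rational homogeneous variety of dimension $n\geq4$, let $L$ be ample, and let $Y\in|L|$ be smooth with $-K_X-Y$ nef. Then $QH^*(Y)$ is generically semisimple if and only if $QH^*(X)$ is generically semisimple and $(X,L)$ is one of the following.
\begin{enumerate}[label=\rm(\roman*)]
\item $(F\times M,\cO(1)\boxtimes L_M)$, where $F\in\mathcal F$ has index $r_F>n/2$ and $M$ may be a point.
\item $(\cQ^n,\cO(1))$, $(\PP^n,\cO(2))$, or $(\PP^a\times\cQ^b,\cO(1,1))$ with $a\geq1$ and $b\geq3$.
\item $X=Fl(1,2;m+1)$ or $Fl(1,m;m+1)$, and $L$ has degree one on the lines in the fibers of a projection $X\to\PP^m$.
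\end{enumerate}
\end{thm}

For generalized Grassmannians in their minimal embedding, this is the list of \cite[Proposition 1.8]{GLLX}, now without the conjectural hypothesis.

\begin{remark}
The hypotheses of Theorems \ref{main:prime}--\ref{main:big} are needed in the following sense.
\begin{enumerate}
\item Theorem \ref{main:small} is false without nefness, by \textbf{Proposition \ref{prop:example}}.
\item An even-dimensional intersection of two quadrics has generically semisimple big quantum cohomology \cite{Hu}, while an odd-dimensional one is not Hodge--Tate. Hence $QH^*(X)$ cannot be replaced by $BQH^*(X)$ in Theorem \ref{main:prime} (1), and the last sentence of Theorem \ref{main:big} fails when $\dim Y$ is even.
\end{enumerate}
For even-dimensional $Y$ we do not obtain a general criterion for semisimplicity at non-ambient parameters.
\end{remark}

The proofs start from the quantum Lefschetz theorem of Coates and Givental \cite{CoGi}, read on the level of differential operators as in Iritani's work \cite{Iri}. It presents the ambient quantum cohomology of $Y$ by substituting $q_X=q_Yh$ and dividing by the annihilator of $h$. The substitution is that of the ring homomorphism of Galkin and Iritani, stated in \cite[Proposition 1.10]{GLLX}. A similar division was used by Mann and Mignon \cite{MaMi} in the toric case. Our main step is to decide exactly when the resulting algebra is reduced, using only the first two terms of $h\star\pt$, and to show that no part of the spectrum of $X$ is lost in that case. We pass from ambient classes to all classes by monodromy, following an idea of \cite[Section 3.3]{GLLX} and \cite[Section 4]{BBP}.

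Section 2 proves Theorems \ref{main:small} and \ref{main:big}. Section 3 treats Picard number one, and Section 4 treats homogeneous varieties. Section 5 gives the example in which nefness fails.

\section{A criterion for semisimplicity}

In this section $X$, $L$ and $j:Y\hookrightarrow X$ are as in Theorem \ref{main:big}.

\subsection{Quantum cohomology and monodromy}
Put $H=H^{\rm ev}(X,\C)$ and $H_\amb=j^*H$. Classes in $H^{2i}$ have degree $i$. Fix a homogeneous basis $\phi_0=1,\phi_1,\dots$ of $H$, and write $t=\sum t^i\phi_i$. By the Lefschetz theorems, the kernel of $j^*$ on $H$ is
\[
\ker h:=\{a\in H\mid h\cup a=0\}=(h\cup H)^\perp .
\]
We take curve classes modulo torsion and identify those of $Y$ with those of $X$. Put $d_\beta=\int_\beta h$. Let $\C\ps{Q}$ be the Novikov ring of $X$, completed with respect to $d_\beta$, and let $O=\C\ps{Q,t}$. The big quantum product on $H\otimes O$ is
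\[
a\star b=\sum_{\beta,l}Q^\beta C^l_{ab,\beta}(t)\,\phi_l,\qquad \int_X(a\star b)\cup c=\sum_\beta Q^\beta\dl a,b,c\dr_\beta .
\]
The small product is its value at $t=0$. Generic semisimplicity means semisimplicity over the fraction field of the coefficient ring, or equivalently that the trace form has nonzero discriminant. In characteristic zero, a finite-dimensional commutative algebra is semisimple exactly when it is reduced, and this property is unchanged by field extension.

\begin{lemma}\label{lem:mono}
Let $\tau\in H_\amb\otimes O$ have no constant term, and let $O\to\KK$ be a $\C$-algebra homomorphism to a field. Then $H_\amb\otimes O$ is closed under $\star_\tau$. The algebra $(H^{\rm ev}(Y)\otimes\KK,\star_\tau)$ is semisimple if and only if its subalgebra $H_\amb\otimes\KK$ is.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the monodromy group of the family of smooth members of $|L|$. The universal divisor is a projective bundle over $X$, so Deligne's global invariant cycle theorem \cite[Theorem 4.24]{Voi} gives $H^{\rm ev}(Y)^\Gamma=H_\amb$. The group $\Gamma$ fixes $\tau$ and all curve classes. By deformation invariance it preserves $\star_\tau$, so $H_\amb$ is closed under $\star_\tau$.

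A subalgebra of a reduced algebra is reduced. Conversely, suppose that $H_\amb\otimes\KK$ is semisimple. Consider the quantum Euler class $\mathfrak e$ of Abrams \cite{Abr}, defined by $\int_Y\mathfrak e\cup a=\operatorname{Tr}(a\star_\tau)$, with the trace taken on $H^{\rm ev}(Y)\otimes\KK$. It is $\Gamma$-invariant, hence ambient. If it were not invertible, a nonzero ambient idempotent $e$ would annihilate it. Then $\operatorname{Tr}(e\star_\tau)=\int_Y\mathfrak e\star_\tau e=0$, which is impossible. So $\mathfrak e$ is invertible, and the trace form is nondegenerate.
\end{proof}

We also need a standard property of canonical coordinates. If the product is semisimple and $\chi_t$ is a formal family of its characters, then
\begin{equation}\label{eq:closed}
\partial_a\chi_t(b)=\partial_b\chi_t(a)\qquad(a,b\in H).
\end{equation}
Indeed, let $e$ be the corresponding idempotent. Differentiating $b\star e=\chi_t(b)e$ and pairing with $e$ gives $\partial_a\chi_t(b)\int_Xe=\sum_\beta Q^\beta\dl a,b,e,e\dr_\beta$, and $\int_Xe\neq0$.

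\subsection{The ambient subalgebra}
For a projective manifold $Z$, with dual bases $\{\alpha_i\}$ and $\{\alpha^i\}$ of its even cohomology, put
\[
S_Z(t,z)a=a+\sum_{\beta,i}Q^\beta\Big\langle\!\!\Big\langle a,\frac{\alpha^i}{z-\psi}\Big\rangle\!\!\Big\rangle_\beta\alpha_i .
\]
This operator is invertible and satisfies $z\partial_aS_Z=S_Z\circ(a\star)$. Write $J=S_X(t,z)1=\sum_\beta Q^\beta J_\beta$, and define
\[
I(t,z)=\sum_\beta Q^\beta J_\beta(t,z)\prod_{m=1}^{d_\beta}(h+mz).
\]
The quantum Lefschetz theorem says that $-z\,j^*I(t,-z)$ lies on Givental's Lagrangian cone of $Y$. We use it in the following equivalent form.

\begin{prop}[{\cite[Theorem 2]{CoGi}, \cite[Theorem 1.1]{Coa}; see also \cite{Iri}}]\label{prop:QL}
There exist $\tau(t)\in H^{\rm ev}(Y)\otimes O$ and $v\in H^{\rm ev}(Y)\otimes\C[z]\ps{Q,t}$, with $\tau\equiv j^*t$ and $v\equiv1$ modulo the Novikov variables, such that
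\[
j^*I(t,z)=S_Y(\tau(t),z)\,v(t,z).
\]
\end{prop}

The pair $(\tau,v)$ is unique: order by order in $(Q,t)$, the coefficient of $z^{-1}$ determines $\tau$ and the nonnegative powers of $z$ determine $v$. Therefore $\tau$ is monodromy invariant, hence ambient. For the same reason it is homogeneous of degree one for the grading
\begin{equation}\label{eq:grading}
\deg Q^\beta=\int_\beta(c_1(X)-h),\qquad \deg t^i=1-\deg\phi_i .
\end{equation}

Let $B=(H_\amb\otimes O,\star_{\tau(t)})$, and put $p_a=\partial_a\tau\in B$ for $a\in H$. Equip $H\otimes\C[y]\ps{Q,t}$ with the quantum product of $X$ in which each $Q^\beta$ is replaced by $Q^\beta y^{d_\beta}$. Define
\[
T=\big(H\otimes\C[y]\ps{Q,t}\big)/(y-h).
\]
Division by $y-h$, carried out order by order in $(Q,t)$, shows that the $\phi_i$ form an $O$-basis of $T$. For $a\in\ker h$, put
\[
\tilde a=a-\sum_{\gamma\neq0,\,l}Q^\gamma y^{d_\gamma-1}C^l_{ha,\gamma}(t)\,\phi_l\in T .
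\]

\begin{prop}\label{prop:pres}
The assignment $a\mapsto p_a$ defines a surjective $O$-algebra homomorphism $T\to B$ whose kernel is spanned by the elements $\tilde a$. For any field $\KK$ over $O$, it induces an isomorphism $T_\KK/\operatorname{Ann}(h)\cong B_\KK$.
\end{prop}

\begin{proof}
Let $P$ be a differential operator in the $z\partial_a$, polynomial in $z$ and in the $z\partial_a$ at each order in $(Q,t)$. Suppose that $P(j^*I)=0$. Moving $z\partial_a$ past $S_Y(\tau(t),z)$ turns it into $z\partial_a+p_a\star_\tau$. Now cancel $S_Y$ and set $z=0$. Since $v(t,0)$ is a unit, the symbol of $P$, obtained by $z\partial_a\mapsto p_a$ and $z\mapsto0$, vanishes in $B$. For example, the string equation $z\partial_{\phi_0}I=I$ gives $p_{\phi_0}=1$.

Put $D=z\partial_h$. The divisor equation gives $DJ_\beta=(h+d_\beta z)J_\beta$. Hence the equation $z\partial_a z\partial_bJ=\sum Q^\gamma C^l_{ab,\gamma}\,z\partial_{\phi_l}J$ implies
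\begin{equation}\label{eq:Ieq}
z\partial_a\,z\partial_b I=\sum_{\gamma,l}Q^\gamma C^l_{ab,\gamma}(t)\prod_{m=1}^{d_\gamma}(D+mz)\,z\partial_{\phi_l}I .
\end{equation}
The symbols of these equations say that $a\mapsto p_a$, $y\mapsto p_h$ is an algebra homomorphism $T\to B$. It is surjective, because it reduces to $j^*$ modulo $(Q,t)$.

Now take $b=h$ and $a\in\ker h$, so that the term $\gamma=0$ is absent. In the coefficient of $Q^\beta$ in \eqref{eq:Ieq}, the operator $D$ on the left and each last factor $D+d_\gamma z$ on the right act as $h+d_\beta z$. For $\beta\neq0$ this factor is invertible and can be canceled. Therefore
\[
\Big(z\partial_a-\sum_{\gamma\neq0,\,l}Q^\gamma C^l_{ha,\gamma}(t)\prod_{m=1}^{d_\gamma-1}(D+mz)\,z\partial_{\phi_l}\Big)I=a\cup e^{t/z}.
\]
The right side is killed by $j^*$, so $\tilde a$ maps to zero in $B$. The $\tilde a$ span a direct summand of $T$ of rank $\dim\ker h=\operatorname{rank}T-\operatorname{rank}B$. This summand is therefore the whole kernel.

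Finally, $h\star\tilde a=0$ in $T$, since $y=h$ there. Also $T/(h)=(H/h\cup H)\otimes O$, since the product at $y=0$ is the cup product. Thus the annihilator of $h$ in $T_\KK$ has dimension $\dim\ker h$, and is spanned by the $\tilde a$.
\end{proof}

\subsection{Commutative algebra at the classical limit}
We treat two cases together. In the \emph{small case}, we set $t=0$ and let $\kk$ be the fraction field of the group ring $\C[x^\beta]$ of the lattice of curve classes. In the \emph{big case}, $\kk$ is the fraction field of $\C[x^\beta]\ps{t}$, and (a), (b) stand for (a)$_t$, (b)$_t$.

The substitution $Q^\beta=x^\beta q^{d_\beta}$ makes $R=(H\otimes\kk\ps{q},\star)$ a local ring with $R/qR=H_\kk$. The quantum cohomology of $X$ under consideration is generically semisimple exactly when $R[q^{-1}]$ is reduced. For a field $\KK\supset\kk$, put $R_\KK=H\otimes\KK\ps{q}$. We write $\fm$ for the maximal ideal of either ring and $[g]$ for the residue of an element $g$. Thus $[g]$ is the $H^0$-component of $g$ at $q=0$.

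By the divisor axiom,
\[
h\star\pt=q\Lambda+q^2\Lambda'+\cdots,\qquad \Lambda=\sum_{d_\ell=1}x^\ell\Lambda_\ell(t),\qquad N:=[\Lambda']=2\sum_{d_\beta=2}x^\beta\dl\pt,\pt\dr_\beta .
\]
Condition (a) says that $\Lambda\notin h\cup H_\kk$. Condition (b) says that $\Lambda=h\cup\sigma$ with $\int_X\sigma\cup\Lambda\neq N$. Fix a class $b\in H^{2n-2}(X)$ with $h\cup b=\pt$.

\begin{lemma}\label{lem:key}
Let $u\in\KK$ and $f=h-uq\in R_\KK$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\Lambda\notin h\cup H_\kk$, then $q\in(f)$.
\item If $\Lambda=h\cup\sigma$, then $f\star(\pt-q(\sigma-ub))=q^2\rho$ for some $\rho\in R_\KK$ with
\[
[\rho]=N-\int_X\sigma\cup\Lambda+2u[\sigma].
\]
In this case $q\fm\subset(f)$ if and only if $[\rho]\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda_u=\Lambda-u\,\pt$, so that $f\star\pt=q\Lambda_u+q^2\Lambda'+\cdots$. By the Frobenius property, for $a\in H_\KK$ the $H^0$-component of $f\star a$ is
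\begin{equation}\label{eq:H0}
\int_Xa\cup(f\star\pt)=q\int_Xa\cup\Lambda_u+q^2\int_Xa\cup\Lambda'+\cdots .
\end{equation}

In case (1), $\Lambda_u$ is not divisible by $h$ either. So there is $a\in\ker h$ with $\int_Xa\cup\Lambda_u\neq0$. By \eqref{eq:H0}, $f\star a$ is $q$ times a unit.

In case (2), put $\sigma_u=\sigma-ub$ and $\varepsilon=\pt-q\sigma_u$. Since $h\cup\sigma_u=\Lambda_u$, the product $f\star\varepsilon$ is divisible by $q^2$. Formula \eqref{eq:H0} gives $[\rho]=N-\int_X\sigma_u\cup\Lambda_u$, which is the stated value. Note that $\varepsilon\star\fm\subset qR_\KK$. If $\rho$ is a unit, it follows that $q^2\fm\subset q(f)$, so $q\fm\subset(f)$.

Conversely, suppose that $q\fm\subset(f)$. Then $q^2=f\star g$ for some $g$. In particular $f$ is not a zero divisor, and so $g\star\fm\subset qR_\KK$. By Poincar\'e duality, the socle of $H_\KK$ is spanned by $\pt$. Hence $g=c\varepsilon+qg'$ with $c\in\KK$ and $g'\in R_\KK$, and we get
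\[
f\star g'=q(1-c\rho).
\]
The reduction $a$ of $g'$ modulo $q$ satisfies $h\cup a=0$. By \eqref{eq:H0}, $1-c[\rho]=\int_Xa\cup h\cup\sigma_u=0$. Thus $[\rho]\neq0$.
\end{proof}

We use the theorem of Kobayashi and Ochiai \cite{KoOc}: if $c_1(X)=rh$ with $r\geq n$ an integer, then $(X,L)$ is $(\PP^n,\cO(1))$ or $(\cQ^n,\cO(1))$.

\begin{lemma}\label{lem:quadric}
If $\Lambda=h\cup\sigma$ with $[\sigma]\neq0$, then {\rm(c)} holds.
\end{lemma}

\begin{proof}
For some line class $\ell$, the $H^2$-component of $\Lambda_\ell(t)$ is a nonzero multiple of $h$. By the dimension and fundamental class axioms, all components of $\Lambda_\ell(t)$ have degree at least $n+1-\int_\ell c_1(X)$. Hence $\int_\ell c_1(X)\geq n$.

For $a\in H^2(X)$, the coefficient of $qx^\ell$ in $a\star(h\star\pt)=h\star(a\star\pt)$ gives
\[
a\cup\Lambda_\ell(t)=\Big(\int_\ell a\Big)\,h\cup\Lambda_\ell(t).
\]
Take the $H^4$-component and apply hard Lefschetz. We find $a=(\int_\ell a)h$. Thus $c_1(X)=rh$ with $r\geq n$. The pair $(\PP^n,\cO(1))$ is excluded because it has $[\Lambda]\neq0$.
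\end{proof}

\begin{lemma}\label{lem:w}
Suppose that {\rm(a)} or {\rm(b)} holds and that {\rm(c)} does not. Then $h$ is invertible in $R[q^{-1}]$, and $w=qh^{-1}$ satisfies $w\star\fm\subset\fm$ and $w\star w\in\fm$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:key} with $u=0$ gives $q\fm\subset(h)$. So $h$ is invertible in $R[q^{-1}]$, and $w\star\fm$ is an ideal of $R$. It is a proper ideal because $h\notin qR$. In case (a) we have $w\in R$, and $w$ is not a unit for the same reason.

In case (b) we have $w=\rho^{-1}\star(q^{-1}\pt-\sigma)$, and $\sigma\in\fm$ by Lemma \ref{lem:quadric}. Write $h\star b=\pt+q\rho'$. By \eqref{eq:H0}, $[\rho']=\int_Xb\cup\Lambda=[\sigma]=0$. Therefore
\[
\rho\star w\star w=h^{-1}\star\pt-w\star\sigma=b-w\star(\rho'+\sigma)\in\fm .\qedhere
\]
\end{proof}

Now let $\KK=\kk(\!(s)\!)$. Map $O$ to $\kk\ps{s}$ by $Q^\beta\mapsto x^\beta s^{d_\beta}$, with $t\mapsto0$ in the small case.

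\begin{prop}\label{prop:crit}
Assume that {\rm(c)} fails. Then $B_\KK$ is semisimple if and only if $R[q^{-1}]$ is reduced and {\rm(a)} or {\rm(b)} holds.
\end{prop}

\begin{proof}
The substitution $q\mapsto sy$ gives a homomorphism
\[
R\ps{s}/(q-sh)\longrightarrow T\otimes_O\kk\ps{s}.
\]
It is an isomorphism, because the $\phi_i$ generate the source over $\kk\ps{s}$ and form a basis of the target. Write $T_\KK=A_0\times A_1$, with $h$ nilpotent in $A_0$ and invertible in $A_1$. By Proposition \ref{prop:pres},
\begin{equation}\label{eq:split}
B_\KK\cong \big(A_0/\operatorname{Ann}(h)\big)\times A_1 .
\end{equation}

For all large $m$ we have $A_0=T_\KK/(q^m)=R_\KK/(q^m,q-sh)$. By Nakayama's lemma, $A_0=R_\KK/(f)$ with $f=h-s^{-1}q$. This ring is local. Hence $A_0/\operatorname{Ann}(h)$ is reduced if and only if $h\star\fm=0$ in $A_0$, that is, $q\fm\subset(f)$. By Lemmas \ref{lem:key} and \ref{lem:quadric}, this happens exactly when (a) or (b) holds.

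Assume (a) or (b). It remains to show that $A_1\cong R[q^{-1}]$ as rings. By Lemma \ref{lem:w}, $R'=R+R\star w$ is a ring, finite over $\kk\ps{q}$, with $qR'\subset R$. A power of $w$ lies in $qR'$, so $R'$ is $w$-adically complete and $R'\ps{s}/(s-w)=R'$. Inverting both $s$ and $h$ amounts to inverting $q=sh$. Consequently
\[
A_1=R\ps{s}[q^{-1}]/(q-sh)=R'\ps{s}[q^{-1}]/(s-w)=R'[q^{-1}]=R[q^{-1}].\qedhere
\]
\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Theorems \ref{main:small} and \ref{main:big}]
Quadrics have semisimple small quantum cohomology \cite{CMP}, so both theorems hold under (c). Assume that (c) fails. By Lemma \ref{lem:mono} and Proposition \ref{prop:crit}, we only have to identify the parameter $\tau$ at which $B_\KK$ is taken.

Suppose that $-K_X-Y$ is nef, and consider the small case. Every $Q^\beta$ has nonnegative degree in \eqref{eq:grading}. Hence $\tau(0)=\tau_0+\tau_2$, with $\tau_i\in H^i(Y)\otimes\C\ps{Q}$ having no constant term. By the fundamental class and divisor axioms, $\star_{\tau(0)}$ is obtained from the small product of $Y$ by the automorphism $Q^\beta\mapsto Q^\beta\exp\int_\beta\tau_2$ of $\C\ps{Q}$. The map $\C\ps{Q}\to\KK$ is injective. This proves Theorem \ref{main:small}.

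In the big case, $O\to\KK$ is injective. Restricted to a complement of $\ker h$ in $H$, the map $t\mapsto\tau(t)$ is a formal change of coordinates on $H_\amb$ over $\C\ps{Q}$. So the discriminant is nonzero at $\tau(t)$ if and only if it is nonzero at the generic ambient parameter. This proves that (i) and (ii) are equivalent. If $\dim Y$ is odd, then $H^{\rm ev}(Y)=H_\amb$ by the Lefschetz theorems.
\end{proof}

\begin{cor}\label{cor:typeA}
Suppose that $L$ is very ample and that the conditions of Theorem \ref{main:big} hold. Then the monodromy group of $H^*(Y,\C)$ is the symmetric group $S_{\mu+1}$, where $\mu$ is the dimension of the vanishing cohomology.
\end{cor}

\begin{proof}
We may assume $\mu>0$. Then $\dim Y$ is even by Proposition \ref{prop:HMT}. So $\Gamma$ is generated by Picard--Lefschetz reflections, which are conjugate in $\Gamma$ \cite[Chapter 3]{Voi}. Over an algebraic closure of $\KK$, the group $\Gamma$ permutes the basis of primitive idempotents. A reflection that permutes a basis is a transposition. Conjugate transpositions are supported in the same orbit, and a transitive group generated by transpositions is the full symmetric group. The orbit has $\mu+1$ elements, since the invariants have codimension $\mu$.
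\end{proof}

\section{Smooth hyperplane sections in Picard number one}

In this section $X$ is as in Theorem \ref{main:prime}, and $L=\cO(1)$ unless stated otherwise. We absorb the variable $x^\ell$ into $q$, which has degree $r$.

\subsection{Semisimplicity of $QH^*(Y)$}

\begin{lemma}\label{lem:prime}
\begin{enumerate}[label=\rm(\arabic*)]
\item Condition {\rm(a)} holds if and only if $n\leq2r-2$ and $h$ is invertible in $QH^*(X)$. In this case $j^*h$ is invertible in $QH^*(Y)$.
\item Condition {\rm(b)} holds if and only if $n=2r-1$ and $h$ is invertible in $QH^*(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\Lambda$ has degree $n+1-r$, and classes of degree greater than $n/2$ are divisible by $h$. So (a) forces $n\leq 2r-2$. Both sides of the inequality in (b) vanish for degree reasons unless $n=2r-1$.

By Lemma \ref{lem:key}, one of (a), (b) holds if and only if $q\fm\subset(h)$. This inclusion makes $h$ invertible. Conversely, suppose that $h$ is invertible and $n<2r$. Then $w=qh^{-1}$ is homogeneous of degree $r-1$, so
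\[
w\in H^{2r-2}(X)\oplus q^{-1}H^{4r-2}(X).
\]
As $H^{4r-2}(X)\subset\C\,\pt$, we get $w\star\fm\subset R$, that is, $q\fm\subset(h)$.

If moreover $n\leq2r-2$, then $w\in\fm$. In $A_0$ we have $h\star(s-w)=0$ with $s-w$ a unit, so $h=0$ there. By \eqref{eq:split}, $p_h$ is invertible in $B_\KK$. Since $\deg Q=r-1\geq2$, homogeneity gives $\tau(t)=j^*t$ for $t\in H^2(X)$. Thus $\tau(0)=0$ and $p_h=j^*h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:prime} (2)]
On a manifold with nef canonical class, small quantum multiplication by a divisor raises the degree and is therefore nilpotent. This disposes of $r=1$. For $r\geq2$, combine Theorem \ref{main:small} with Lemma \ref{lem:prime}.
\end{proof}

\subsection{Characterization of Hodge--Tate sections}
The necessity of $n<2r$ comes from Griffiths residues \cite{Gri} and the classical asymptotics of integrals over a vanishing cycle \cite{AGV}.

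\begin{lemma}\label{lem:residue}
Let $L$ be very ample on a projective manifold $W$ of dimension $n$. Suppose that $K_W\otimes L^k$ is globally generated for some integer $1\leq k\leq n/2$. Then smooth members of $|L|$ are not Hodge--Tate.
\end{lemma}

\begin{proof}
The pair $(W,L)$ is not a linear space. If its dual defect $\delta$ were positive, then $W$ would contain a line of canonical degree $-(n+\delta+2)/2<-k$ by \cite[Theorem 2.4]{Ein}. This contradicts the hypothesis. So a Lefschetz pencil $Y_c=\{s_0=cs_\infty\}$ has a nodal member, say $Y_0$.

Choose coordinates at the node in which $s_0/s_\infty=F:=\sum z_i^2$. Choose a section $\omega$ of $K_W\otimes L^k$ that does not vanish at the node. Locally,
\[
\frac{\omega}{(s_0-cs_\infty)^k}=\frac{g(z)\,dz}{(F-c)^k},\qquad g(0)\neq0 .
\]
This global form has a pole of order at most $k$. For small $c\neq0$, its residue therefore lies in the step $F^{n-k}H^{n-1}(Y_c)$ of the Hodge filtration; see \cite{Gri} and \cite[3.1.11]{Del}. The integral of the residue over the vanishing cycle $\gamma_c$ is
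\[
\frac1{(k-1)!}\frac{d^{k-1}}{dc^{k-1}}\int_{\gamma_c}\frac{g\,dz}{dF}=\frac{d^{k-1}}{dc^{k-1}}\big(c^{n/2-1}G(c)\big),
\]
where $G$ is holomorphic and $G(0)$ is a nonzero multiple of $g(0)$. Since $k\leq n/2$, this is nonzero for small $c\neq0$. As $n-k>(n-1)/2$, the manifold $Y_c$ is not Hodge--Tate. All smooth members have the same Hodge numbers.
\end{proof}

For the converse we deform the quantum product to first order, as was done for isotropic Grassmannians in \cite{GMS,Per}. Here the deformation takes place on $X$.

\begin{prop}\label{prop:deform}
If $QH^*(X)$ is semisimple and $n<2r$, then one of {\rm(a)$_t$, (b)$_t$, (c)} holds.
\end{prop}

\begin{proof}
Suppose that all three fail. Then $X$ is neither a projective space nor a quadric, so $r<n$. Write $\Lambda(t)=h\cup\sigma(t)$, with $\sigma(t)\in H\ps{t}$ homogeneous of total degree $n-r$. Put $\varepsilon(t)=\pt-q\sigma(t)$. By Lemma \ref{lem:key},
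\begin{equation}\label{eq:eps}
h\star_t\varepsilon(t)=q^2\rho(t),\qquad[\rho(t)]=0 .
\end{equation}
The element $\rho(t)\in H[q]\ps{t}$ is homogeneous of degree $n+1-2r\leq0$. Hence $\rho(0)=0$.

Set $q=1$. Since $QH^*(X)$ is semisimple and $\varepsilon(0)\neq0$, it has a character $\chi$ with $\chi(\varepsilon(0))\neq0$. By \eqref{eq:eps}, $\chi(h)=0$. Both components of $\varepsilon(0)$ have positive degree. So there is a least $k>0$ such that $\chi(\phi)\neq0$ for some $\phi\in H^{2k}(X)$.

We claim that $k\leq r$. Otherwise $k>n/2$, and $\phi=h\cup\phi'$ by hard Lefschetz. As $k\leq n<2r$, we have $h\star\phi'=\phi+\phi''$ with $\deg\phi''=k-r$. By minimality $\chi(\phi'')=0$. Hence $\chi(\phi)=0$, a contradiction.

By semisimplicity, $\chi$ extends to a family of characters $\chi_t$. Along $t=uh$, the divisor axiom and the grading give $\chi_t(\phi)=e^{ku/r}\chi(\phi)$. By \eqref{eq:closed}, the derivative $\partial_\phi\chi_t(h)$ at $t=0$ equals $\frac kr\chi(\phi)$. Apply $\chi_t$ to \eqref{eq:eps}, and differentiate along $\phi$ at $t=0$. We obtain
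\[
\chi\big(\partial_\phi\rho(0)\big)=\frac kr\,\chi(\phi)\,\chi(\varepsilon(0))\neq0 .
\]
But $\partial_\phi\rho(0)$ has degree $k+n-2r<k\leq r$. It therefore involves no power of $q$, and is a cohomology class of degree less than $k$. Its $H^0$-component vanishes because $[\rho(t)]=0$. This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:prime} (1)]
If $n<2r$, then $BQH^*(Y)$ is generically semisimple by Proposition \ref{prop:deform} and Theorem \ref{main:big}. This implies that $Y$ is Hodge--Tate, by Proposition \ref{prop:HMT}. If $n\geq2r$, then $Y$ is not Hodge--Tate, by Lemma \ref{lem:residue} with $k=r$.
\end{proof}

\subsection{Complete intersections}
\begin{proof}[Proof of Corollary \ref{main:ci}]
By deformation invariance we may assume that the divisors are general. Order their degrees as $d_1\leq\dots\leq d_c$, and let $X=X_0\supset X_1\supset\dots\supset X_c=Z$ be the successive smooth intersections. Each has Picard group generated by $\cO(1)$.

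Suppose that $QH^*(Z)$ is semisimple. Then $K_Z$ is not nef, so all the $X_i$ are Fano. By Theorem \ref{main:small}, every $QH^*(X_i)$ is semisimple. If $d_c\geq2$, the pair $(X_{c-1},\cO(d_c))$ has no line classes. Condition (b) then requires $d_c=2$ and $\langle\pt,\pt\rangle_\beta\neq0$ for the generator $\beta$ of the curve classes. This forces $X_{c-1}$ to have index $\dim X_{c-1}+1$. So $X_{c-1}$ is a projective space and $Z$ is a quadric, which was excluded.

Hence all $d_i=1$, and no $X_i$ is a quadric. Theorem \ref{main:prime} (2) for $X_1\subset X$ shows that $h$ is invertible. For $Z\subset X_{c-1}$ it gives $n-c+1<2(r-c+1)$, that is, $c\leq2r-n$.

The converse follows by induction from Theorem \ref{main:prime} (2) and Lemma \ref{lem:prime} (1). For the last assertion, apply Lemma \ref{lem:residue} to $X_{c-1}$ with $k=\max(1,r-c+1)$.
\end{proof}

\section{Smooth hyperplane sections of homogeneous varieties}

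By Theorem \ref{main:small}, it suffices to determine the homogeneous pairs $(X,L)$ that satisfy (a) or (b). Effective curve classes on $X$ form a free monoid on the Schubert curves. Put $r_\beta=\int_\beta c_1(X)$. As in Lemma \ref{lem:prime}, degree considerations show that
\begin{equation}\label{eq:num}
\text{(a) for $\ell$ requires }2r_\ell\geq n+2,\qquad\text{(b) for $\beta$ requires }r_\beta=n+1 .
\end{equation}

\subsection{Generalized Grassmannians and their products}

\begin{lemma}\label{lem:list}
A generalized Grassmannian $F$ of index $r$ belongs to $\mathcal F$ if and only if $\dim F<2r$ and $h$ is invertible in $QH^*(F)$.
\end{lemma}

\begin{proof}
The standard tables of dimensions and indices give the generalized Grassmannians with $\dim F<2r$; they are listed in \cite[Section 1]{GLLX}. They are the members of $\mathcal F$, the quadrics of dimension at least three, and the varieties below. Here $e$ is the Euler number, $m\geq3$, and $m\geq4$ in type $D$.
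\[
\begin{array}{|c|c|c||c|c|c|}\hline
F&e&r&F&e&r\\\hline\hline
Gr(2,2m)&m(2m-1)&2m&E_6/P_1&27&12\\
Gr(3,6)&20&6&E_6/P_2&72&11\\
C_m/P_2&2m(m-1)&2m-1&E_7/P_1&126&17\\
D_m/P_2&2m(m-1)&2m-3&E_7/P_7&56&18\\
D_6/P_6&32&10&E_8/P_8&240&29\\
D_7/P_7&64&12&F_4/P_4&24&11\\\hline
\end{array}
\]
If $h$ is invertible, the $r$ graded pieces of $QH^*(F)|_{q=1}$ have equal dimension, so $r$ divides $e$. This fails for the quadrics and for every entry of the table.

For the members of $\mathcal F$ of type $A$, invertibility follows from the eigenvalues recalled in the introduction. The other five entries have hyperplane sections with semisimple small quantum cohomology, by \cite[Theorem 1.5]{GLLX} and the unconditional computations for $C_3/P_3$ and $D_5/P_5$ in \cite[Section 4.3]{GLLX}. So $h$ is invertible by Theorem \ref{main:prime} (2).
\end{proof}

\begin{lemma}\label{lem:product}
Let $(X,L)=(F\times M,\cO(1)\boxtimes L_M)$, with $F$ a generalized Grassmannian of index $r$, and let $\ell$ be the class of a line in $F$. The following are equivalent.
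\begin{enumerate}[label=\rm(\arabic*)]
\item Either $\Lambda_\ell$ is not divisible by $h$, or $\Lambda_\ell=h\cup\sigma_\ell$ with $\int_X\sigma_\ell\cup\Lambda_\ell\neq2\langle\pt,\pt\rangle_{2\ell}$.
\item $F\in\mathcal F$ and $n<2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
All products in this proof are cup products. By \eqref{eq:num} we may assume $n<2r$. If $M$ is a point, apply Lemmas \ref{lem:prime} and \ref{lem:list}. Suppose that $m=\dim M\geq1$. Then $\langle\pt,\pt\rangle_{2\ell}=0$ and $\Lambda_\ell=\Lambda^F\otimes\pt$, where $\Lambda^F$ is the class of the cone of lines in $F$.

Put $d=2r-2-\dim F$, so that $1\leq m\leq d+1$. The class $\Lambda^F$ has degree $(\dim F-d)/2$. Write $\Lambda^F=\pi+h_F\sigma$ with $\pi$ primitive, so that $h_F^{d+1}\pi=0$. By Lemmas \ref{lem:prime} (1) and \ref{lem:list}, $\pi\neq0$ if and only if $F\in\mathcal F$. This remains true when $\dim F<4$, since $\Lambda^F=1$ for $\PP^a$ and $\Lambda^F=h_F$ for $\cQ^3$.

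If $\pi=0$, we may take $\sigma_\ell=\sigma\otimes\pt$, and (1) fails. If $\pi\neq0$, put
\[
a=\sum_{i=0}^d(-1)^ih_F^{d-i}\pi\otimes h_M^i .
\]
Then $ha=(-1)^d\pi\otimes h_M^{d+1}$. Moreover $\int_Xa\Lambda_\ell=\int_Fh_F^d\pi^2$, which is nonzero by the Hodge--Riemann relations. If $m\leq d$, then $ha=0$, so $\Lambda_\ell$ is not divisible by $h$. If $m=d+1$, we may take $\sigma_\ell=\sigma\otimes\pt+ca$ for a constant $c\neq0$, and then $\int_X\sigma_\ell\Lambda_\ell\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{main:hom}}

\begin{lemma}\label{lem:bound}
Let $W=G/P$, with $G$ simple, have Picard number at least two, and let $\ell$ be a Schubert curve. Then $2r_\ell\leq\dim W+1$. Equality holds only if $W$ is $Fl(1,2;m+1)$ or $Fl(1,m;m+1)$ and $\ell$ is contracted by a projection to $\PP^m$.
\end{lemma}

\begin{proof}
Let $W\to W'=G/P'$ contract $\ell$ and no other Schubert curve. Its fiber $F$ is a generalized Grassmannian of index $r_\ell$ for a simple factor $G'$ of the Levi subgroup of $P'$. Since $P'\neq G$ and the Dynkin diagram is connected, $G'$ acts nontrivially on the tangent space of $W'$ at the base point.

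By the classification, $r_\ell$ is at most the Coxeter number of $G'$. That number is at most the dimension of any nontrivial representation, with equality only for the standard representations of $SL_m$ and $Sp_m$ and their duals. Hence $r_\ell\leq\dim W'$. Adding $r_\ell\leq\dim F+1$ proves the inequality.

If equality holds, then $F=\PP^{m-1}$ with $m=\dim W'$, and the isotropy representation of $W'$ is one of these standard representations. It is irreducible, so $W'$ is cominuscule. The list of cominuscule varieties gives $W'=\PP^m$ and $G=SL_{m+1}$. The two flag varieties are the only ones with fiber $\PP^{m-1}$.
\end{proof}

Write $X$ as a product of flag varieties of simple groups. If (a) holds for $\ell$, then $\ell$ lies in a factor of Picard number one, by \eqref{eq:num} and Lemma \ref{lem:bound}. Lemma \ref{lem:product} puts us in case (i).

Suppose that (b) holds for $\beta$, so that $r_\beta=n+1$. A Schubert curve $\ell$ in a factor $W$ has $r_\ell\leq\dim W-1$ unless $W$ is a projective space or a quadric, by Lemma \ref{lem:bound} and \cite{KoOc}. If $\beta$ is itself a Schubert curve, then $(X,L)=(\PP^n,\cO(2))$. Otherwise $\beta=\ell+\ell'$ for two line classes, and there are three possibilities.
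\begin{itemize}
\item Both lie in one factor of Picard number one. Then $\ell=\ell'$, and Lemma \ref{lem:product} gives (i).
\item Both lie in one factor of higher Picard number. Then Lemma \ref{lem:bound} gives (iii).
\item They lie in different factors. Then $X$ is $\PP^a\times\cQ^b$ or $\PP^a\times\PP^b\times\PP^1$, with $L$ of degree one on the first two factors. The first pair is in (ii). The second is in (i), with $F=\PP^{\max(a,b)}$.
\end{itemize}

Conversely, the pairs in (i) satisfy (a) or (b) by Lemma \ref{lem:product}. The pair $(\PP^n,\cO(2))$ satisfies (b), and the quadric satisfies (c). For the remaining pairs we assume that (a) fails and verify (b).

On $\PP^a\times\cQ^b$, the line classes $\ell,\ell'$ of the two factors have $\Lambda_\ell=1\otimes\pt$ and $\Lambda_{\ell'}=h\cup(\pt\otimes1)$. For $\beta=\ell+\ell'$, the left side in (b) is $2$. The right side is $0$, since no line joins two general points of a quadric.

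In case (iii), $X$ is a $\PP^{m-1}$-bundle over $\PP^m$. Let $p$ be the hyperplane class of the base and $\ell$ the class of a line in a fiber. Then $\Lambda_\ell=p^m$ and $\langle\pt,\pt\rangle_{2\ell}=0$. The cup products $h^ip^k$ with $i<m$ and $k\leq m$ form a basis of $H$. Write $\sigma_\ell=\sum_{i<m}c_ih^ip^{m-1-i}$. The relation $h\cup\sigma_\ell=p^m$ is impossible if $c_{m-1}=0$. Hence $\int_X\sigma_\ell\cup\Lambda_\ell=c_{m-1}\neq0$, and (b) holds for $2\ell$. This proves Theorem \ref{main:hom}.\qed

\section{A hyperplane section of a Grassmann bundle}

Let $X$ be the bundle of two-dimensional subspaces in $\cO^{\oplus3}\oplus\cO(-1)$ over $\PP^1$. It is a fivefold in $Gr(2,5)\times\PP^1$. Let $\eta$ and $p$ be the hyperplane classes of the two factors, and let $L$ be the very ample line bundle with $h=\eta+p$. We have $c_1(X)=4\eta$, so $c_1(X)-h=3\eta-p$.

\begin{prop}\label{prop:example}
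None of {\rm(a), (b), (c)} holds for $(X,L)$, but $QH^*(Y)$ is generically semisimple for smooth $Y\in|L|$.
\end{prop}

\begin{proof}
The effective classes are generated by the basis $\ell,\beta$ dual to $\eta,p$. Curves of class $\ell$ are lines in the fibers $Gr(2,4)$. Curves of class $\beta$ are the fibers of the first projection of $E=Gr(2,3)\times\PP^1\subset X$. They have normal bundle $\cO^{\oplus2}\oplus\cO(-1)^{\oplus2}$, and $3\eta-p$ is negative on them. Write $E$ also for the class of this subvariety. It restricts to $\sigma_{1,1}$ on $Gr(2,4)$.

We have $\Lambda_\beta=0$ and $\Lambda_\ell=\eta\cup p=h\cup p$. No conic class has anticanonical degree $6$. So (a), (b) and (c) all fail.

The even Betti numbers of $X$ are $1,2,3,3,2,1$, so $B$ has rank $9$. By Lemma \ref{lem:mono}, it suffices to find nine distinct characters of a specialization of $B$ at which $\tau=0$.

\emph{Step 1: the parameter.} Put $Q_1=Q^\ell$ and $Q_2=Q^\beta$. They have degrees $3$ and $-1$ in \eqref{eq:grading}. The equation $\tau(t)=0$ has a homogeneous solution
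\[
t^\circ=\sum_{(a,b)\neq(0,0)}Q_2^aQ_1^b\,t_{a,b},\qquad \deg t_{a,b}=1+a-3b .
\]
Since $J_\beta(0,z)=E/z^2+O(z^{-3})$, the coefficient of $Q_2$ in $\tau(0)$ is $j^*E$. The map $j^*$ is injective on $H^4(X)$, so $t_{1,0}=-E$.

\emph{Step 2: the characters for $X$.} Let $q_1,q_2$ be the Novikov variables of $X$. At $q_1=1$, $q_2=0$, $t=0$, its quantum cohomology is free over $\C[p]/(p^2)$, and the quotient by $p$ is $QH^*(Gr(2,4))\cong\C^6$. The latter ring has four characters with $\sigma_1^4=4$, and two with $\sigma_1=0$ and $\sigma_{1,1}^2=-1$. The class $\sigma_{1,1}$ is nonzero under all six.

Over $\C\ps{q_2,t}$ the algebra thus splits into six factors, each with basis $1,p$. By the divisor axiom, $p\star p=q_2(E+\cdots)$, where the omitted terms vanish at $q_2=t=0$. Hence each factor has two characters with values in $\C\ps{q_2^{1/2},t}$. They differ by the sign of $q_2^{1/2}$.

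Restore $q_1=\lambda^4$ by homogeneity. For each character $\chi$, we have $\chi(h)=\lambda f$, where $f$ is a power series in $q_2^{1/2}$ and in the $\lambda^{\deg\phi_i-1}t^i$ with $i\neq0$. The leading term of $\chi(p)$ is $(q_2\theta)^{1/2}$, where $\theta\in\C^\times\lambda^2$ is the value of $\sigma_{1,1}$ on the fiber.

For the first four factors, $f(0)^4=4$. For the last two, $f(0)=0$ and $\theta^2=-q_1$. On these, $\partial_h$ acts as $q_1\partial_{q_1}+q_2\partial_{q_2}$ and $\partial_p$ as $q_2\partial_{q_2}$, by the divisor axiom. Apply \eqref{eq:closed} to the pairs $(p,h)$ and $(E,h)$. Along $t=t_EE$, the terms of $\chi(h)$ that are linear in $q_2^{1/2}$ and $t_E$ are then
\begin{equation}\label{eq:linear}
\tfrac32(q_2\theta)^{1/2}+\tfrac12t_E\theta .
\end{equation}

\emph{Step 3: the characters for $Y$.} Specialize $t=t^\circ$ and $Q_1=Q_2=\epsilon$, and work over the field of Puiseux series in $\epsilon$. Consider the equation
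\[
y=\chi(h)\quad\text{at}\quad q_1=q_2=\epsilon y,\ \ t=t^\circ .
\]
Each nonzero solution of positive valuation gives a character of $T$ with $h\mapsto y$. By Proposition \ref{prop:pres}, this character factors through $B$. Note that $q_2^{1/2}=\pm\lambda^2$ here.

Take first the factor with $f(0)=\sqrt2$. The equation reads $\lambda^3=\sqrt2\,\epsilon(1+\cdots)$. By Hensel's lemma it has three solutions for each sign of $q_2^{1/2}$. The resulting six characters are distinguished by the leading terms of $y$ and $\chi(p)$. In all of them $y$ has valuation $1/3$.

Next take a factor with $f(0)=0$, and put $y=-\epsilon^3\xi^4$. We can choose the roots so that $\lambda$ is a constant multiple of $\epsilon\xi$, with $\theta=-\epsilon^2\xi^2$ and $(q_2\theta)^{1/2}=-\epsilon^3\xi^3$. A term $t_{a,b}$ of positive degree enters $f$ through $\epsilon^{a+b}\lambda^{a-3b}$. This has order $2$ in $\epsilon$ for $(a,b)=(1,0)$, and order at least $4$ otherwise. By \eqref{eq:linear} with $t_E=-\epsilon$, the equation becomes
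\[
\xi^4-\tfrac32\xi^3+\tfrac12\xi^2\equiv0\pmod{\epsilon^2\,\C[\xi]\ps{\epsilon}} .
\]
The simple roots $\xi=1$ and $\xi=1/2$ lift to solutions of the full equation. They give two more characters, with distinct values of $y$ of valuation $3$.

Finally, consider the character of $T$ that kills $y$ and all classes of positive degree. Since $\Lambda_\beta(t)=0$, its value on $\tilde a$ is $-\epsilon\int_Xa\cup\Lambda_\ell(t^\circ)$. The class $\Lambda_\ell(t^\circ)$ is a multiple of $h\cup p$ plus classes of degree at least three. It is therefore divisible by $h$, and the value is zero. So this character also factors through $B$, and it is the ninth.
\end{proof}

\end{document}
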